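\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\wass}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bD}{\bar\Delta}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
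\numberwithin{equation}{section}

\title[Optimal rates in the multivariate WIP]{Optimal rates in the multivariate weak invariance principle for nonuniformly hyperbolic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the optimal rate in the weak invariance principle for $\R^d$-valued H\"older observables over maps that satisfy the Functional Correlation Bound with rate $n^{-\gamma}$, $\gamma>1$. We couple the first $n$ Birkhoff sums with a Brownian motion so that, for every $x>0$, the error exceeds $x$ with probability $O(nx^{-(\gamma+1)})$. This gives rates in the Prokhorov metric and in the Wasserstein-$r$ metric for all $1\le r<2\gamma$, and intermittent maps show that each rate is sharp up to a constant. For Sinai billiards and mixing Axiom~A diffeomorphisms the rate is $O(n^{-1/2+\eps})$ for every $\eps>0$.
\end{abstract}

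\maketitle

\section{Introduction}

Consider a map $T:M\to M$ preserving an ergodic probability measure $\mu$, and a mean zero observable $v:M\to\R^d$. Put $S_n=\sum_{i<n}v\circ T^i$ and $W_n(t)=n^{-1/2}S_{[nt]}$ for $t\in[0,1]$. The \emph{weak invariance principle (WIP)} asserts that $W_n$ converges in law to a Brownian motion $W$. It holds for H\"older observables when $T$ is modelled by a Young tower with $O(n^{-\beta})$ tails, $\beta>2$. This paper is about the speed of the convergence.

For $d=1$, rates were found by Antoniou \& Melbourne~\cite{AM} in the Prokhorov metric and by Liu \& Wang~\cite{LW} in Wasserstein metrics. For nonuniformly expanding maps, Dedecker, Merlev\`ede \& Rio~\cite{DMR} reached $n^{\max\{1/\beta,1/4\}-1/2}$, times a power of $\log n$, in the Wasserstein-$2$ metric. For $d>1$, Paviato~\cite{Pav} obtained Wasserstein-$1$ rates with exponents up to $1/6$.

The work closest to ours is that of Fleming-V\'azquez~\cite{FV25}. His hypothesis is the Functional Correlation Bound with rate $n^{-\gamma}$, which mixing Young towers satisfy with $\gamma=\beta-1$. For $d\ge1$ and $1\le r<2\gamma$ he proved that
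\begin{equation}\label{eq:old}
\wass_r(W_n,W)=O(n^{-\kappa(\gamma,r)}),\qquad
\kappa(\gamma,r)=\frac{(2\gamma-r)(2\gamma-1)(\gamma-1)}{2(8\gamma^3-r(2\gamma^2+3\gamma-1))}.
\end{equation}
This exponent tends to $1/4$ as $\gamma\to\infty$. Fleming-V\'azquez \& Wang~\cite{FVW} have since treated sequential systems. They point out that a Wasserstein rate better than $n^{-1/4}$ is an open problem for dynamical systems, even in the stationary case.

Under the hypothesis of~\cite{FV25}, we replace $\kappa(\gamma,r)$ by
\begin{equation}\label{eq:new}
\min\Big\{\frac12-\frac1{\gamma+1},\ \frac\gamma r-\frac12\Big\},
\end{equation}
with an extra factor $(\log n)^{1/r}$ in the rate at the single value $r=\gamma+1$. The exponent~\eqref{eq:new} is strictly larger than $\kappa(\gamma,r)$ throughout the range, and tends to $1/2$ as $\gamma\to\infty$. We also prove matching lower bounds, including the logarithm. The limiting covariance may be singular.

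The upper bounds all come from one inequality of Koml\'os--Major--Tusn\'ady type~\cite{KMT}, Theorem~\ref{thm:kmt}. For the \emph{almost sure} invariance principle, errors below $n^{1/4}$ are known for functions of iid sequences, by Berkes, Liu \& Wu~\cite{BLW} and Karmakar \& Wu~\cite{KW}. They are also known for scalar observables on Young towers, by Korepanov~\cite{Kor} and Cuny, Dedecker, Korepanov \& Merlev\`ede~\cite{CDKM20,CDKM23}. Those proofs create independence by conditioning on part of an underlying iid sequence or Markov chain. The Functional Correlation Bound supplies no such structure. Our inequality nevertheless extends the polynomial almost sure rate of~\cite{CDKM20,CDKM23} to this setting and to all $d$ (Corollary~\ref{cor:asip}).

The proof of~\eqref{eq:old} discards small blocks in order to make big blocks nearly independent, and the discarded blocks are what limit the rate. We instead replace each small block by an independent random vector which restores the lost cumulants. A symmetry argument shows that smooth test functions hardly notice the replacement (Lemma~\ref{lem:swap}). We then turn bounds for smooth test functions at all scales into a single coupling (Lemma~\ref{lem:coupling}). This reduces the problem to iid vectors, where, as in~\cite{FV25}, we apply a theorem of G\"otze \& Zaitsev~\cite{GZ}. For independent summands, smoothing and moment matching are familiar tools in strong approximation; see for instance Sakhanenko~\cite{Sak}. Other borrowed devices are credited where they appear.

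Here is what the results give for the examples considered in~\cite{FV25}.

\begin{example}\label{ex:lsv}
For $\alpha\in(0,1/2)$, the LSV map~\cite{LSV} is given by $T(x)=x(1+2^\alpha x^\alpha)$ on $[0,1/2)$ and $T(x)=2x-1$ on $[1/2,1]$. We equip it with its absolutely continuous invariant probability measure. Here $\beta=1/\alpha$, and we obtain $\wass_r(W_n,W)=O(n^{\alpha-1/2})$ for $r<1/\alpha$. This is the exact order whenever $v(0)\ne0$. The upper bound also holds for the associated intermittent baker's map.
\end{example}

\begin{example}
The almost Anosov maps of Eslami \& Liverani~\cite{EL} have $\beta=4$. Our rate is $O(n^{-1/4})$ for $r<4$, whereas~\eqref{eq:old} gives $O(n^{-5/38})$ for $r=1$.
\end{example}

\begin{example}[Billiards]
Bunimovich flowers have $\beta=3$ by~\cite{BK}. Our rate is $O(n^{-1/6})$ for $r<3$, whereas~\eqref{eq:old} gives $O(n^{-3/34})$ for $r=1$. For the Sinai billiard map, or any mixing system with superpolynomial tails, we obtain $O(n^{-1/2+\eps})$ for all $r<\infty$ and $\eps>0$.
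\end{example}

\begin{notation}
Both $a\ll b$ and $a=O(b)$ mean that $|a|\le Cb$ for a constant $C$, and $a\asymp b$ means $a\ll b\ll a$. Vectors and tensors carry the $\ell^1$ norm $|\cdot|$, and $\|\cdot\|_p$ is the $L^p$ norm. The $k$th cumulant tensor of a random vector $U$ is $\kappa_k(U)$, and $\kappa(U_1,\dots,U_k)$ is a joint cumulant. A number is \emph{dyadic} if it lies in $2^{\Z}$. A \emph{dyadic interval} is a set $(im,(i+1)m]\cap\Z$ with $i\in\Z$ and $m\ge1$ dyadic. Couplings that share a marginal are glued together without comment.
\end{notation}

Section~\ref{sec:setup} contains the definitions and the statements. Section~\ref{sec:prelim} develops the probabilistic tools and a tail estimate for Birkhoff sums. The coupling is built in Section~\ref{sec:proof}. The rates and the lower bounds are derived in Section~\ref{sec:rest}.

\section{Setup and main results}\label{sec:setup}

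\subsection{The Wasserstein and Prokhorov metrics}
We give $D([0,1],\R^d)$ the supremum norm $|\cdot|_\infty$. For random elements $X,Y$ with Radon laws, such as $W_n$ and $W$, let $\wass_r(X,Y)$ be the infimum of $\||X-Y|_\infty\|_r$ over all couplings. By Strassen's theorem, the Prokhorov distance $\pi(X,Y)$ is the infimum of those $\eps$ for which some coupling satisfies $\PP(|X-Y|_\infty>\eps)\le\eps$.

\subsection{The Functional Correlation Bound}
Let $M$ be a metric space and $\eta\in(0,1]$. We denote the bounded $\eta$-H\"older observables by $\mathcal C^\eta(M,\R^d)$. For $G:M^q\to\R$, let $[G]_{\eta,i}$ be the $\eta$-H\"older seminorm of $G$ in its $i$th variable, maximised over the other variables. The following condition is taken from~\cite{FV25}. It is a variant of one due to Lepp\"anen~\cite{Lep}.

\begin{defn}
An ergodic map $T$ preserving a Borel probability measure $\mu$ satisfies the \emph{Functional Correlation Bound with rate $n^{-\gamma}$} if there is $C>0$ such that
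\begin{multline*}
\bigg|\int G(T^{n_0}x,\dots,T^{n_{q-1}}x)\,d\mu(x)\\
-\iint G(T^{n_0}x,\dots,T^{n_{p-1}}x,T^{n_p}y,\dots,T^{n_{q-1}}y)\,d\mu(x)\,d\mu(y)\bigg|\\
\le C(n_p-n_{p-1})^{-\gamma}\Big(|G|_\infty+\sum_{i<q}[G]_{\eta,i}\Big)
\end{multline*}
whenever $1\le p<q$, $0\le n_0\le\dots\le n_{q-1}$ and the right-hand side is finite.
\end{defn}

Mixing nonuniformly hyperbolic maps modelled by Young towers with $O(n^{-(\gamma+1)})$ tails have this property~\cite[Theorem~2.3]{FV22}. All the upper bounds below therefore apply to them.

\subsection{Rates in the WIP}
From now on, $T$ satisfies the Functional Correlation Bound with rate $n^{-\gamma}$ for some $\gamma>1$, the observable $v\in\mathcal C^\eta(M,\R^d)$ has mean zero, and
\[\beta=\gamma+1.\]
Correlations are summable, so $\Sigma=\lim n^{-1}\Cov(S_n)$ exists. We let $W$ and $B$ denote Brownian motions with covariance $\Sigma$, on $[0,1]$ and $[0,\infty)$ respectively.

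\begin{theorem}\label{thm:kmt}
There is $C>0$ such that for each $n\ge1$ some coupling of $(S_k)_{k\le n}$ and $B$ satisfies
\[
\PP\Big(\sup_{0\le t\le n}|S_{[t]}-B(t)|>x\Big)\le Cnx^{-\beta}\qquad\text{for all }x>0.
\]
\end{theorem}

\begin{theorem}\label{thm:rates}
For $n\ge2$ we have $\pi(W_n,W)\ll n^{-(\beta-2)/(2\beta+2)}$ and
\[
\wass_r(W_n,W)\ll
\begin{cases}
n^{1/\beta-1/2},&1\le r<\beta,\\
n^{1/\beta-1/2}(\log n)^{1/\beta},&r=\beta,\\
n^{1/2-\gamma/r},&\beta<r<2\gamma.
\end{cases}
\]
\end{theorem}

None of these bounds can be improved, for any $\gamma>1$.

\begin{theorem}\label{thm:lower}
Let $T$ be the LSV map with $\alpha=1/\beta$, and suppose that $v(0)\ne0$. Then for large $n$ each estimate in Theorem~\ref{thm:rates} holds with $\asymp$ in place of $\ll$.
\end{theorem}

We also obtain a vector-valued almost sure invariance principle.

\begin{corol}\label{cor:asip}
There is a coupling of $(S_n)_{n\ge1}$ and $B$ such that, almost surely, $S_n=B(n)+o(n^{1/\beta}(\log n)^{1/\beta+\eps})$ for every $\eps>0$.
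\end{corol}

\section{Preliminaries}\label{sec:prelim}

\subsection{Probabilistic preliminaries}
We use the following result of G\"otze \& Zaitsev~\cite[Theorem~3]{GZ}.

\begin{lemma}\label{lem:GZ}
Let $p>2$, and let $\widehat X_1,\dots,\widehat X_k\in L^p$ be iid mean zero vectors in $\R^d$ with nonsingular covariance $V$. They can be coupled with iid standard Gaussian vectors $G_i$ so that
\[
\Big\|\max_{j\le k}\Big|\sum_{i\le j}(\widehat X_i-V^{1/2}G_i)\Big|\Big\|_p
\le C_{p,d}\Big(\frac{\lambda_{\max}(V)}{\lambda_{\min}(V)}\Big)^{1/2}k^{1/p}\|\widehat X_1\|_p .
\]
\end{lemma}

Next come two standard ways of prescribing cumulants.

\begin{lemma}\label{lem:prescribe}
Fix integers $e\ge1$ and $p\ge3$. For $1\le k<p$, let $a_k$ be a symmetric $k$-tensor on $\R^e$.

\textup{(i)} Let $G$ be a nondegenerate Gaussian vector in $\R^e$. There are $c,C>0$, depending only on $G$ and $p$, such that if $|a_k-\kappa_k(G)|\le c$ for all $k$, then the $a_k$ are the cumulants of a random vector bounded by $C$.

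\textup{(ii)} There are compound Poisson vectors $P,P'$, with jumps in the unit ball and total intensities $O(\max_k|a_k|)$, such that $\kappa_k(P')-\kappa_k(P)=a_k$ for all $k$.
\end{lemma}

\begin{proof}
Let $\mathbf m(y)$ be the vector of monomials in $y\in\R^e$ of degrees $1,\dots,p-1$.

(i) The point $\E\mathbf m(G)$ is interior to the convex hull of $\mathbf m(\R^e)$. Otherwise a separating hyperplane would give a nonconstant nonnegative polynomial with Gaussian mean zero. Hence it is interior to the convex hull of finitely many points $\mathbf m(y_i)$. Since moments depend continuously on cumulants, a law on the points $y_i$ will do.

(ii) The monomials are linearly independent on the unit ball, so there is a basis consisting of vectors $\mathbf m(y_i)$ with $|y_i|\le1$. Thus some signed measure $\nu$ on these points has $\int y^{\otimes k}d\nu=a_k$ and total variation $O(\max|a_k|)$. Take the positive and negative parts of $\nu$ as the L\'evy measures of $P'$ and $P$.
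\end{proof}

For $A>0$, let $\cB_A$ consist of the smooth functions $F:\R^e\to\R$ whose partial derivatives of order $k$ are bounded by $A^{-k}$, for every $k\ge0$. Define
\[\Delta_A(U,V)=\sup_{F\in\cB_A}|\E F(U)-\E F(V)|\le2.\]

\begin{lemma}\label{lem:smooth}
\textup{(i)} If $D$ is independent of $U$ and of $V$, then $\Delta_A(U+D,V+D)\le\Delta_A(U,V)$. If moreover $\E|D|\le A/2$, then $\Delta_A(U,V)\le2\Delta_A(U+D,V+D)$.

\textup{(ii)} For each integer $p\ge2$,
\[
\Delta_A(U,V)\le C_{p,e}\Big(\sum_{k<p}A^{-k}|\kappa_k(U)-\kappa_k(V)|+A^{-p}\big(\E|U|^p+\E|V|^p\big)\Big).
\]
\end{lemma}

\begin{proof}
(i) If $F\in\cB_A$, then $F_1=\E F(\cdot+D)$ lies in $\cB_A$, which gives the first claim. If $\E|D|\le A/2$, then $F-F_1\in\frac12\cB_A$ by the mean value theorem. Writing $F=F_1+(F-F_1)$, we get $\Delta_A(U,V)\le\Delta_A(U+D,V+D)+\frac12\Delta_A(U,V)$.

(ii) By scaling take $A=1$. We may assume that $\E|U|^p,\E|V|^p\le1$. The cumulants of order less than $p$ are then bounded, and the moments are polynomials in them. Now apply Taylor's theorem to $F$ at $0$.
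\end{proof}

The next lemma passes from $\Delta_A$ to couplings. The noise in its proof is arranged as in the binary tree mechanism of differential privacy~\cite{CSS,DNPR}, and the last step is Griffeath's maximal coupling~\cite{Gri}. For dyadic $1\le h\le N$, let $\Pi_h:(\R^d)^N\to(\R^d)^{N/h}$ sum the entries over each dyadic interval of length $h$. Write $l_N=\log_2(2N)$.

\begin{lemma}\label{lem:coupling}
Let $1\le h_0\le\dots\le h_I\le N$ be dyadic and let $A_i=2^iA_0>0$. Put $\cG_i=\{h_i,2h_i,\dots,N\}$. Any two random elements $\bX,\bX'$ of $(\R^d)^N$ have a coupling such that, for all $i\le I$, $u>0$ and $K\ge1$,
\[
\PP\Big(\max_{k\in\cG_i}\Big|\sum_{j\le k}(\bX_j-\bX'_j)\Big|>u\,l_N^2A_i\Big)
\le\Delta_{A_i}(\Pi_{h_i}\bX,\Pi_{h_i}\bX')+C_{K,d}Nu^{-K}.
\]
\end{lemma}

\begin{proof}
Fix a Schwartz probability density $\phi$ on $\R$ whose Fourier transform is supported in $[-1,1]$. By Bernstein's inequality, $\|\phi^{(k)}\|_{L^1}\le1$ for all $k$. For each $i$ and each dyadic interval $Q\subset(0,N/h_i]$, take a vector $Z_{i,Q}\in\R^d$. All coordinates of these vectors are iid with density $\phi$, and independent of $\bX$. For $k\in\cG_i$ set
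\[
H_i(k)=l_NA_i\sum_{Q\ni k/h_i}Z_{i,Q},\qquad
\Xi_i(k)=\sum_{j\le k}\bX_j+\sum_{a\le i}H_a(k).
\]
Define $H_i'$ and $\Xi_i'$ in the same way for $\bX'$.

Let $f$ be measurable with values in $[0,1]$. For $x\in(\R^d)^{N/h_i}$ put $F(x)=\E f(s(x)+H_i)$, where $s(x)$ is the sequence of partial sums of $x$. The interval $[j,N/h_i]$ is a disjoint union of at most $l_N$ dyadic intervals. Adding $y$ to $x_j$ therefore has the same effect as adding $y/(l_NA_i)$ to at most $l_N$ of the $Z_{i,Q}$. Differentiating their densities shows that $F\in\cB_{A_i}$. The earlier noises can be averaged into $f$, so
\begin{equation}\label{eq:TV}
d_{\mathrm{TV}}(\Xi_i,\Xi_i')\le\Delta_{A_i}(\Pi_{h_i}\bX,\Pi_{h_i}\bX').
\end{equation}

Now $(\bX,\Xi_0,\dots,\Xi_I)$ and $(\bX',\Xi_0',\dots,\Xi_I')$ are Markov chains with the same transition kernels. We couple their laws in stages $i=0,\dots,I$. At stage $i$, consider the parts of the two laws that are still uncoupled, and take the minimum of their time-$i$ marginals. Multiplying by a function of the time-$i$ state, extract from each part a piece having this minimum as its time-$i$ marginal. Glue the two pieces so that $\Xi_i=\Xi_i'$. By the Markov property, these pieces have equal marginals at all later times. Hence the mass still uncoupled after stage $i$ is exactly $d_{\mathrm{TV}}(\Xi_i,\Xi_i')$. After stage $I$, couple the rest arbitrarily.

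Outside an event whose probability is bounded by~\eqref{eq:TV}, we have $\Xi_a=\Xi_a'$ for some $a\le i$. In that case, for $k\in\cG_i\subset\cG_a$,
\[
\Big|\sum_{j\le k}(\bX_j-\bX_j')\Big|\le\sum_{a'\le i}\big(|H_{a'}(k)|+|H_{a'}'(k)|\big).
\]
The right-hand side has $L^K$ norm $O(l_N^2A_i)$. Markov's inequality and a union bound over $k$ finish the proof.
\end{proof}

\subsection{Consequences of the Functional Correlation Bound}
Write $\xi_i=v\circ T^i$. After rescaling we may assume that $|v|_\infty\le1$. We recall from~\cite[Proposition~3.7 and Lemma~3.8]{FV25} that
\begin{equation}\label{eq:known}
\Big\|\max_{k\le n}|S_k|\Big\|_{2\gamma}\ll n^{1/2},\qquad
|\Cov(S_n)-n\Sigma|\ll n^{2-\gamma}+\log n .
\end{equation}

\begin{lemma}\label{lem:decouple}
Let $I,J$ be finite sets of indices with $\min J-\max I\ge g\ge1$. Let $f$ be a function of $(\xi_i)_{i\in I\cup J}$ which, on the product of the unit balls, is $a_i$-Lipschitz in the $i$th variable. Then replacing $(\xi_i)_{i\in J}$ by an independent copy changes $\E f$ by $O(g^{-\gamma}\sum_ia_i)$.
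\end{lemma}

\begin{proof}
Subtracting $f(0)$, we have $|f|\le\sum a_i$. Apply the Functional Correlation Bound to $G((x_i))=f((v(x_i)))$, for which $[G]_{\eta,i}\le a_i[v]_\eta$.
\end{proof}

We need a tail bound of Hoffmann-J{\o}rgensen type with no logarithmic loss. The use of minima in its proof follows Billingsley~\cite[Section~12]{Bil}. For related inequalities see~\cite{DMR,FVW}.

\begin{lemma}\label{lem:tail}
Let $1\le b\le n$ be dyadic. Let $Z_j=f(S_{jb}-S_{(j-1)b})$, where $f:\R^d\to\R^e$ is $1$-Lipschitz and $f(0)=0$. For dyadic $h\in[b,n]$ put
\[\omega_h=\max_{0\le i<j\le h/b}|Z_{i+1}+\dots+Z_j|.\]
Suppose that $\PP(\omega_b>x)\le C_0bx^{-\beta}$ for all $x>0$, and that $\E\omega_h\le C_0h^\delta$ for all such $h$, where $\delta\ge1/\beta$. Then for each $K\ge\beta$,
\[
\PP(\omega_h>x)\ll hx^{-\beta}+(h^\delta/x)^K,
\]
with a constant depending only on $C_0$, $K$, $T$ and $v$.
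\end{lemma}

\begin{proof}
Denote the two sides by $u(h,x)$ and $t(h,x)$, and let $\Theta=\sup u/t$. This is finite because $\omega_h\le h\le n$. We bound $\Theta$ independently of $b$ and $n$.

Fix $h$ and $x$, write $t=t(h,x)$, and let $g_0$ be the least dyadic number with $g_0\ge\max\{b,x/8\}$. Either $g_0=b$ or $g_0<x/4$. In both cases
\begin{equation}\label{eq:base}
u(g,x/4)\ll gx^{-\beta}\qquad\text{for } b\le g\le g_0 .
\end{equation}
So suppose that $h>g_0$.

For dyadic $g\in[g_0,h]$, divide the time interval $[0,h)$ into cells of length $g$. The oscillation $\omega$ of a union of consecutive cells is defined like $\omega_h$, and is subadditive. Let $\Omega_g$ be the largest oscillation of a union of at most two adjacent cells. Let $m_g$ be the largest value of $\min\{\omega(\text{cell }i),\omega(\text{cell }j)\}$ with $j-i\in\{2,3\}$, or $0$ if there is no such pair. Starting from four consecutive cells, twice remove the end cell with the smaller oscillation. This shows that $\Omega_{2g}\le\Omega_g+2m_g$, and so
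\begin{equation}\label{eq:chain}
\omega_h\le\Omega_{g_0}+2\sum_{g_0\le g<h}m_g .
\end{equation}
Let $\psi$ be a $y^{-1}$-Lipschitz function with $1_{(2y,\infty)}\le\psi\le1_{(y,\infty)}$. Lemma~\ref{lem:decouple}, applied to $\psi(\omega(\text{cell }i))\psi(\omega(\text{cell }j))$, gives
\[
\PP(m_g>2y)\ll(h/g)\big(u(g,y)^2+g^{1-\gamma}/y\big).
\]
Take $y_g=cx\big((g_0/g)^{1/(4K)}+(g/h)^{1/(4K)}\big)$, with $c=c(K)$ so small that $\sum_gy_g\le x/8$. Then $\sum_ghg^{-\gamma}/y_g\ll hg_0^{-\gamma}/x\ll hx^{-\beta}$. By~\eqref{eq:base} and~\eqref{eq:chain},
\[
u(h,x)\ll hx^{-\beta}+\sum_{g_0\le g<h}(h/g)\,u(g,y_g)^2 .
\]
Since $K\ge\beta$ and $\delta K\ge1$, we have $t(g,y_g)\ll(g/h)^{3/4}t$. Thus $u(g,y_g)\ll(g/h)^{3/4}\Theta t$. Markov's inequality also gives $u(g,y_g)\le C_0t(g,y_g)^{1/K}\ll t^{1/K}$. Together these yield $u(g,y_g)^2\ll(g/h)^{9/8}(\Theta t)^{3/2}t^{1/(2K)}$. Summing over $g$,
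\[
u(h,x)\le C_1t+C_1t^{1/(2K)}(\Theta t)^{3/2}.
\]
By~\eqref{eq:base}, this also holds when $h\le g_0$.

Define $t_0$ by $\sqrt2\,C_1t_0^{1/(2K)}=\frac12$. If $t\le t_0$ and $\Theta t\le2$, then $u(h,x)\le(C_1+\Theta/2)t$. Otherwise $u(h,x)\le1\le\max\{1/t_0,\Theta/2\}\,t$. It follows that $\Theta\le\max\{2C_1,1/t_0\}$.
\end{proof}

\begin{corol}\label{cor:tail}
Let $S_h^*=\max_{k\le h}|S_k|$, where $h\ge1$, and let $x>0$.

\textup{(i)} For each $K\ge\beta$ we have $\PP(S_h^*>x)\ll hx^{-\beta}+(h^{1/2}/x)^K$. In particular, $\PP(S_h^*>x)\ll hx^{-\beta}$ when $h\le x^{7/4}$.

\textup{(ii)} If $\Sigma=0$, then $\PP(S_h^*>x)\ll hx^{-\beta}$ for all $h$ and $x$.
\end{corol}

\begin{proof}
We may take $h$ dyadic, and we use Lemma~\ref{lem:tail} with $b=1$ and $f$ the identity. By~\eqref{eq:known} it applies with $\delta=1/2$. This proves (i), where for the second claim we take $K=8\beta$.

Let $\Sigma=0$. Since $(2-\gamma)/2<1/\beta$, \eqref{eq:known} gives $\E|S_k|\ll k^{1/\beta-c}$ for some $c\in(0,1/\beta)$. Suppose that $\E\omega_h\ll h^\delta$ with $\delta>1/\beta$. Divide $[0,h)$ into $m\asymp h^c$ equal cells. Then
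\[\omega_h\le2\sum_{i\le m}|S_{ih/m}|+2\max_{i\le m}\omega(\text{cell }i).\]
We bound the tail of the maximum by Lemma~\ref{lem:tail} with $K=2\beta$ and a union bound. Integrating,
\[
\E\omega_h\ll h^{1/\beta}+m^{1/(2\beta)}(h/m)^\delta\ll h^{1/\beta}+h^{\delta-c/(2\beta)}.
\]
After finitely many such steps we reach $\delta=1/\beta$. Now apply Lemma~\ref{lem:tail} with $K=\beta$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

This section proves Theorem~\ref{thm:kmt}. Split $v$ into its orthogonal projections onto $\ker\Sigma$ and $(\ker\Sigma)^\perp$. The first component is covered by Corollary~\ref{cor:tail}(ii). We may therefore assume that $\Sigma$ is positive definite.

Fix a dyadic integer $p\ge4\gamma$. Let $L$ be a large power of $4$, and put
\[
b=L^{3/2},\qquad\theta=L^{-1/2}=b/L^2=L/b .
\]
Choose dyadic integers $N\asymp L^\beta/b$ and $\ell\asymp\theta^{-1/p}$. Then
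\begin{equation}\label{eq:param}
1/N\asymp\theta^{2\gamma-1},\qquad\theta^{p/2}\ll\theta/N,\qquad\theta N\to\infty\ \text{ as }L\to\infty .
\end{equation}
It suffices to treat $n=Nb\asymp L^\beta$ for large $L$, since every positive integer is bounded above by such a number of comparable size. Implied constants below do not depend on $L$.

Call a nonnegative random variable \emph{admissible} if it exceeds $x$ with probability $O(x^{-\beta})$ for all $x\ge1$. Variables bounded in $L^p$ are admissible, and so is a sum of boundedly many admissible variables. Our goal is a coupling in which $L^{-1}\sup_{t\le n}|S_{[t]}-B(t)|$ is admissible.

\subsection{Truncation}
Let $\chi:\R^d\to\R^d$ clip each coordinate to $[-L,L]$. Define
\[
X_j=S_{jb}-S_{(j-1)b},\qquad Y_j=L^{-1}\big(\chi(X_j)-\E\chi(X_j)\big),\qquad R_j=L^{-1}X_j-Y_j .
\]
We regard these stationary sequences as indexed by $\Z$. Note that $|Y_j|\le2d$.

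Consider a $1$-Lipschitz function of at most $m$ of the $Y_j$, which fall into an earlier and a later group separated by at least $g\ge1$ unused indices. By Lemma~\ref{lem:decouple}, making the groups independent changes its expectation by
\begin{equation}\label{eq:decY}
O\big(mbL^{-1}(gb)^{-\gamma}\big)=O(\theta mg^{-\gamma}/N).
\end{equation}
The small factor $\theta$ here will absorb all logarithmic losses.

\begin{lemma}\label{lem:trunc}
\textup{(i)} $\sum_{j=1}^N|R_j|$ is admissible.

\textup{(ii)} $\E|Y_1|^k\ll\theta^{k/2}+1/N$ for $k=2,\dots,p$.

\textup{(iii)} $\Gamma=\sum_{|j|<p}\Cov(Y_0,Y_j)$ satisfies $\Gamma=\theta\big(\Sigma+O((\theta N)^{-1/2})\big)$.
\end{lemma}

\begin{proof}
(i) Let $Z_j=|X_j-\chi(X_j)|\le|X_j|1_{\{|X_j|>L\}}$. Corollary~\ref{cor:tail}(i) gives $\PP(Z_1>x)\ll b\max\{x,L\}^{-\beta}$. Hence $\E Z_1\ll L/N$ and $\E Z_1^2\ll L^2/N$. For $h\le n$ we get $\E\sum_{j\le h/b}Z_j\ll hL/n\ll h^{1/\beta}$. By Lemma~\ref{lem:tail} with $\delta=1/\beta$ and $K=\beta$, the sum $L^{-1}\sum_{j=1}^NZ_j$ is admissible. Finally, $L|R_j|\le Z_j+\E Z_j$.

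(ii) For $k\le2\gamma$ use~\eqref{eq:known}. For $k>2\gamma>\beta$, integrate Corollary~\ref{cor:tail}(i), with $K=p+1$, over $b^{1/2}\le x\le dL$. This gives $\E|\chi(X_1)|^k\ll b^{k/2}+bL^{k-\beta}$.

(iii) We have $\E|R_1|^2\ll1/N$. For $j\ge2$, Lemma~\ref{lem:decouple} gives $|\Cov(R_0,R_j)|\ll L^{-2}b^2(jb)^{-\gamma}\ll j^{-\gamma}/N$. Thus $\|\sum_{j=1}^mR_j\|_2\ll(m/N)^{1/2}$ for all $m$, while $\|S_{mb}/L\|_2\ll(m\theta)^{1/2}$. Since $1/N\ll\theta$, the Cauchy--Schwarz inequality yields
\[
m^{-1}\Big|\Cov\Big(\sum_{j=1}^mY_j\Big)-\Cov(S_{mb}/L)\Big|\ll(\theta/N)^{1/2}.
\]
Letting $m\to\infty$, we get $\sum_{j\in\Z}\Cov(Y_0,Y_j)=\theta\Sigma+O((\theta/N)^{1/2})$. By~\eqref{eq:decY}, the terms with $|j|\ge p$ contribute $O(\theta/N)$.
\end{proof}

Let $2\le k\le p$. A tuple $(j_1,\dots,j_k)$ with diameter $D=\max j_i-\min j_i$ is called \emph{short} if $D<p$, and \emph{long} otherwise. We have
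\begin{equation}\label{eq:cum}
|\kappa(Y_{j_1},\dots,Y_{j_k})|\ll
\begin{cases}
\theta^{k/2}+1/N&\text{for short tuples},\\
\theta D^{-\gamma}/N&\text{for long tuples}.
\end{cases}
\end{equation}
The first bound follows from H\"older's inequality and Lemma~\ref{lem:trunc}(ii). A long tuple has a gap of at least $D/(2p)$ unused indices. Making the two sides independent turns the cumulant into zero, and by~\eqref{eq:decY} it changes each joint moment by $O(\theta D^{-\gamma}/N)$. This proves the second bound.

An interval of length $m$ contains $O(mD^{k-2})$ tuples of diameter $D\ge1$. So, for $D\ge p$, the sum of the norms of their cumulants is
\begin{equation}\label{eq:long}
O\big(\theta mD^{k-\beta-1}/N\big).
\end{equation}

\begin{lemma}\label{lem:mom}
For $1\le w\le N$ we have $\E|Y_1+\dots+Y_w|^p\ll(w+\theta w^{p-\gamma})/N$.
\end{lemma}

\begin{proof}
Let $\kappa_k$ be the $k$th cumulant of the sum. By~\eqref{eq:cum}, \eqref{eq:long} and the bound $\theta\log N\ll1$,
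\[
|\kappa_k|\ll w\theta^{k/2}+w/N+w^k\cdot\theta w^{-\gamma}/N .
\]
Since $p$ is even and the mean is zero, the $p$th moment is $O(\max_{2\le k\le p}|\kappa_k|^{p/k})$. This is $O(w^{p/2}\theta^{p/2}+w/N+\theta w^{p-\gamma}/N)$. Now use~\eqref{eq:param} and $p/2\le p-\gamma$.
\end{proof}

\subsection{Cutting a block in two}
To cut the sequence at an index $c$, we will delete the $Y_j$ with $j\in(c-q,c+q]$, where $q$ is a large constant. We first construct their replacement. Define $\bar Y_j\in\R^{2d}$ to be $(Y_j,0)$ for $j\le c$ and $(0,Y_j)$ for $j>c$. Let $s_k$ be the sum of $\kappa(\bar Y_{j_1},\dots,\bar Y_{j_k})$ over the short tuples that have an entry in $(c-q,c+q]$. This is a symmetric tensor which does not depend on $c$.

\begin{lemma}\label{lem:zeta}
There is a dyadic constant $q\ge p$ such that, for all large $L$, some mean zero random vector $\zeta=(\zeta^-,\zeta^+)\in\R^{2d}$ satisfies
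\[
|\zeta|\le1,\qquad\E|\zeta|^p\ll1/N,\qquad\kappa_2(\zeta)=s_2,\qquad|\kappa_k(\zeta)-s_k|\ll1/N\quad(3\le k<p).
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:param} and~\eqref{eq:cum}, with constants independent of $q$,
\[
s_2=q\diag(\Gamma,\Gamma)+O(\theta),\qquad
s_k=\begin{cases}O(q\theta^{k/2}),&k\le4\gamma-2,\\O(q/N),&k>4\gamma-2.\end{cases}
\]
Put $a_k=(q\theta)^{-k/2}s_k$ for $2\le k\le4\gamma-2$, and $a_k=0$ for the other $k<p$. By Lemma~\ref{lem:trunc}(iii), the $a_k$ are within $O(q^{-1/2}+(\theta N)^{-1/2})$ of the cumulants of the centred Gaussian law with covariance $\diag(\Sigma,\Sigma)$. Fix $q$ large. For large $L$, Lemma~\ref{lem:prescribe}(i) gives a uniformly bounded vector with cumulants $a_k$. Multiply it by $(q\theta)^{1/2}$ to obtain $\zeta$. Then $|\zeta|\ll\theta^{1/2}$, and~\eqref{eq:param} gives the moment bound.
\end{proof}

Take $L$ so large that $\ell\ge4q$. For a dyadic interval $Q\subset(0,N]$ with $|Q|\ge\ell$, let $Q^\circ$ be $Q$ with $q$ indices removed from each end. Let $\bY_Q$ be a random element of $(\R^d)^N$ distributed as $(Y_j1_{\{j\in Q^\circ\}})_{j\le N}$. The $\bY_Q$ are taken to be independent.

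For dyadic $A\le N$, possibly less than $1$, define
\[
h=h(A)=\max\{A,4q\},\qquad\bD_A(\bX,\bX')=\Delta_A(\Pi_h\bX,\Pi_h\bX'),\qquad\Lambda(A)=\max\{A^{-\beta},A^{-p}\}.
\]
Considering $A\ge1$ and $A<1$ separately, we see that
\begin{equation}\label{eq:Lambda}
A^{-k}h^{k-\beta}\ll\Lambda(A)\qquad(1\le k\le p).
\end{equation}
Put $\eps_m=(1+\theta m\log N)/N$. Since $p-\beta\ge1$, Lemma~\ref{lem:mom} and~\eqref{eq:Lambda} give
\begin{equation}\label{eq:rem}
A^{-p}\,\E|Y_1+\dots+Y_w|^p\ll\eps_m\Lambda(A)\qquad\text{for }w\le\min\{m,2h\},\ m\le N.
\end{equation}

For the rest of this subsection, fix a dyadic interval $Q=(c-m/2,c+m/2]\subset(0,N]$ with $m\ge2\ell$, and let $Q_1,Q_2$ be its halves. The uncut and cut blocks are
\[\bY=\bY_Q\qquad\text{and}\qquad\bY^*=\bY_{Q_1}+\bY_{Q_2}.\]
We write $\bY|_E$ for $\bY$ with the entries outside $E$ set to zero. Let $J=Q^\circ\cap(c-h,c+h]$. If $m\le2h$ then $J=Q^\circ$, and if $m\ge4h$ then $J=(c-h,c+h]$. The next lemma says that the effect of the cut can be read off inside the window $J$.

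\begin{lemma}\label{lem:swap}
If $m\ge4h$, then $\bD_A(\bY+\bY^*|_J,\ \bY^*+\bY|_J)\ll\eps_m\Lambda(A)$.
\end{lemma}

\begin{proof}
Let $g=h/(2p)$. Partition $J$ into the core $I_0=(c-h/2,c+h/2]$ and the rings
\[
I_i=\{j:\ h/2+(i-1)g<|j-c-\tfrac12|<h/2+ig\},\qquad1\le i\le p .
\]
Each ring consists of two intervals of length $g$. Put $V_i=(\bY+\bY^*)|_{I_i}$, $O=\bY|_{Q\setminus J}$ and $O^*=\bY^*|_{Q\setminus J}$. We must compare $O+\sum_{i=0}^pV_i$ with $O^*+\sum_{i=0}^pV_i$.

Let $G=F\circ\Pi_h$ with $F\in\cB_A$, and let $\tau_i$ be the operator of translation by $V_i$. We use the identity
\begin{equation}\label{eq:expand}
\tau_1\cdots\tau_p=\sum_{j=1}^p\ \prod_{1\le i<j}(\tau_i-1)\prod_{j<i\le p}\tau_i\ +\ \prod_{i=1}^p(\tau_i-1),
\end{equation}
which is of the kind applied to characteristic functions by Tikhomirov~\cite{Tik} and Heinrich~\cite{Hei}. Apply it to $G$, and evaluate at $V_0+O$ and at $V_0+O^*$.

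In both cases the last term is at most $A^{-p}\prod_{i=1}^p|\Pi_hV_i|$ in absolute value. By H\"older's inequality and~\eqref{eq:rem}, its expectation is $O(\eps_m\Lambda(A))$.

The $j$th term of the sum is an $O(1/A)$-Lipschitz function of $(\bY,\bY^*)$ which does not involve the entries in $I_j$. The set $Q^\circ\setminus I_j$ consists of a left, a middle and a right interval. In each of $\bY$ and $\bY^*$, make the restrictions to these three intervals independent. By four applications of~\eqref{eq:decY}, this changes the expectation of the term by
\[O(A^{-1}\theta mh^{-\gamma}/N)=O(\eps_mA^{-\beta}).\]
After this change, the outer (left and right) parts of $\bY$ and of $\bY^*$ have the same law. They are independent of each other and of the middle parts. Exchanging them therefore preserves the joint law. The exchange fixes every $V_i$ with $i\ne j$, and it swaps $O$ with $O^*$. So the two versions of the $j$th term now have equal expectations.
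\end{proof}

For $u=(u^-,u^+)\in\R^{2d}$, let $\iota_Qu\in(\R^d)^N$ have the entries $u^-$ at $c$, $u^+$ at $c+1$, and zero elsewhere.

\begin{prop}\label{prop:cut}
There are compound Poisson vectors $P_Q,P_Q'\in\R^{2d}$, with jumps in the unit ball and intensities $O(\eps_m)$, such that
\[
\bD_A\big(\bY_Q+\iota_QP_Q,\ \ \bY_{Q_1}+\bY_{Q_2}+\iota_Q\zeta+\iota_QP_Q'\big)\ll\eps_m\Lambda(A)
\]
for all dyadic $A\le N$. Here all summands are independent, and $P_Q,P_Q'$ do not depend on $A$.
\end{prop}

\begin{proof}
Call a tuple in $Q^\circ$ \emph{crossing} if it is contained in neither $Q_1^\circ$ nor $Q_2^\circ$. The short crossing tuples are exactly those that define $s_k$, and they all lie in $J$. For $2\le k\le\beta$, let $t_k$ be the sum of $\kappa(\bar Y_{j_1},\dots,\bar Y_{j_k})$ over all crossing tuples. For $\beta<k<p$ let $t_k=s_k$, and let $t_1=0$. By~\eqref{eq:long} and Lemma~\ref{lem:zeta}, $|t_k-\kappa_k(\zeta)|\ll\eps_m$. Lemma~\ref{lem:prescribe}(ii) provides $P=P_Q$ and $P'=P_Q'$ with
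\[\kappa_k(P')-\kappa_k(P)=t_k-\kappa_k(\zeta)\qquad(1\le k<p).\]
Their intensities are $O(\eps_m)$. As $\eps_m\ll1$, their $p$th moments are also $O(\eps_m)$.

We first make the comparison inside $J$. Let $U\in\R^{2d}$ be the pair of sums of the entries of $\bY|_J$ over $j\le c$ and over $j>c$. Define $U^*$ likewise from $\bY^*|_J$. Then $\kappa_k(U)-\kappa_k(U^*)$ is the sum of the cumulants of the crossing tuples in $J$. Consider the mismatch
\[
\kappa_k(U+P)-\kappa_k(U^*+\zeta+P')=\kappa_k(U)-\kappa_k(U^*)-t_k .
\]
It vanishes for $k=1$. For $2\le k\le\beta$ it comes from crossing tuples that leave $J$, whose diameters lie between $h/2$ and $N$. For $k>\beta$ it comes from long tuples in $J$, whose diameters are at most $2h$. In both cases~\eqref{eq:long} bounds it by $O(\eps_mh^{k-\beta})$. Lemma~\ref{lem:smooth}(ii), together with~\eqref{eq:Lambda} and~\eqref{eq:rem}, gives $\Delta_A(U+P,U^*+\zeta+P')\ll\eps_m\Lambda(A)$.

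On vectors supported in $J$, the map $\Pi_h$ records only the two sums just used (if $m\ge2h$) or their total (if $m\le h$). Hence
\begin{equation}\label{eq:local}
\bD_A\big(\bY|_J+\iota_QP,\ \bY^*|_J+\iota_Q(\zeta+P')\big)\ll\eps_m\Lambda(A).
\end{equation}
If $m\le2h$, this is the assertion.

Let $m\ge4h$, and let $\mathbf D$ be an independent copy of $\bY^*|_J$. Write $\approx$ when two laws are at $\bD_A$-distance $O(\eps_m\Lambda(A))$. By Lemma~\ref{lem:swap}, then~\eqref{eq:local}, each combined with the first part of Lemma~\ref{lem:smooth}(i),
\[
\bY+\iota_QP+\mathbf D\ \approx\ \bY^*+\bY|_J+\iota_QP\ \approx\ \bY^*+\iota_Q(\zeta+P')+\mathbf D .
\]
If $\E|U^*|\le A/2$, the second part of Lemma~\ref{lem:smooth}(i) lets us cancel $\mathbf D$. If not, then $\eps_m\Lambda(A)\gg1$ by~\eqref{eq:rem}, and the assertion is trivial.
\end{proof}

\subsection{Reduction to independent vectors}
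Let $\widehat X_1,\dots,\widehat X_{N/\ell}$ be iid copies of $\sum_{q<j\le\ell-q}Y_j+\zeta^-+\zeta^+$, where $\zeta$ is independent of $(Y_j)$.

\begin{lemma}\label{lem:iid}
There is a coupling in which $\max_{i\le N/\ell}\big|\sum_{j=1}^{i\ell}Y_j-\sum_{j=1}^i\widehat X_j\big|$ is admissible.
\end{lemma}

\begin{proof}
Take independent copies $\zeta_Q$ of $\zeta$. With all summands independent, and with $Q$ running over dyadic subintervals of $(0,N]$, put
\begin{gather*}
\bY'=\sum_{|Q|=\ell}\bY_Q+\sum_{|Q|\ge2\ell}\iota_Q\zeta_Q,\\
\bX=\bY_{(0,N]}+\sum_{|Q|\ge2\ell}\iota_QP_Q,\qquad
\bX'=\bY'+\sum_{|Q|\ge2\ell}\iota_QP_Q'.
\end{gather*}
We pass from $\bX$ to $\bX'$ by applying Proposition~\ref{prop:cut} to each $Q$ with $|Q|\ge2\ell$, in order of decreasing length. By Lemma~\ref{lem:smooth}(i) and the triangle inequality,
\begin{equation}\label{eq:total}
\bD_A(\bX,\bX')\ll\Lambda(A)\sum_{|Q|\ge2\ell}\eps_{|Q|}\ll\Lambda(A)\big(\ell^{-1}+\theta\log^2N\big)\ll\Lambda(A)/\ell .
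\end{equation}

Let $\lambda=\ell^{1/p}$, which is comparable to a positive power of $N$. Couple $\bX$ and $\bX'$ by Lemma~\ref{lem:coupling}, where the $A_i$ are the dyadic numbers in $[1/(2\lambda),N]$ and $h_i=h(A_i)$. Extend the coupling to the individual summands and to $(Y_j)$, so that $\bY_{(0,N]}$ agrees with $(Y_j)$ on $(q,N-q]$. We claim that
\[\mathcal E=\max_{k\le N}\Big|\sum_{j=1}^k(Y_j-\bY_j')\Big|\]
is admissible.

Let $1\le x\le\lambda N$ and choose $A=A_i\in(x/(2\lambda),x/\lambda]$. Then $\Lambda(A)/\ell\ll x^{-\beta}$. Take $u=\lambda/l_N^2$, and a constant $K$ so large that $Nu^{-K}\ll(\lambda N)^{-\beta}$. By~\eqref{eq:total} and Lemma~\ref{lem:coupling}, outside an event of probability $O(x^{-\beta})$ the partial sums of $\bX$ and $\bX'$ differ by at most $x$ at all multiples of $h(A)$. The entries $Y_j$ and $\bY_j'$ are uniformly bounded, and $h(A)\ll x$. So, outside that event,
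\[
\mathcal E\le Cx+\sum_Q|P_Q|+\sum_Q|P_Q'|.
\]
Each of the two sums is dominated by a Poisson variable with mean $O(\sum_Q\eps_{|Q|})=O(1)$, and is thus admissible. Values $x>\lambda N$ need not be considered, because $\mathcal E\ll N$ always. This proves the claim.

The midpoints of the intervals with $|Q|\ge2\ell$ are $\ell,2\ell,\dots,N-\ell$, each occurring once. Realise $\widehat X_i$ as the sum of the entries of $\bY_{((i-1)\ell,i\ell]}$ plus $\zeta_Q^-+\zeta_Q^+$, where $Q$ has midpoint $i\ell$. For $i=N/\ell$ use one more independent copy of $\zeta$. Then $\sum_{j\le i\ell}\bY_j'=\sum_{j\le i}\widehat X_j+O(1)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kmt}]
Since $\theta\ell^p\ll1$, Lemmas~\ref{lem:mom} and~\ref{lem:zeta} give $\E|\widehat X_1|^p\ll\ell/N$.

Next we compute $V=\Cov(\widehat X_1)$. As $\kappa_2(\zeta)=s_2$, it is the sum of $\Cov(Y_i,Y_j)$ over all pairs in $(q,\ell-q]$ and all short pairs with an entry in $(\ell-q,\ell+q]$. Up to translation by multiples of $\ell$, each short pair occurs here exactly once. So the short pairs contribute $\ell\Gamma$. The long ones contribute $O(\theta\ell/N)$ by~\eqref{eq:long}. Lemma~\ref{lem:trunc}(iii) now gives
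\[V=\ell\theta\big(\Sigma+O((\theta N)^{-1/2})\big).\]
Thus $\lambda_{\max}(V)/\lambda_{\min}(V)$ is bounded for large $L$. The matrix square root is Lipschitz near $\Sigma$, so also $|V^{1/2}-(\ell\theta\Sigma)^{1/2}|\ll(\ell/N)^{1/2}$.

Apply Lemma~\ref{lem:GZ} with $k=N/\ell$. Since $\|\max_{i\le k}|G_1+\dots+G_i|\|_p\ll k^{1/2}$, we obtain
\[
\Big\|\max_{i\le N/\ell}\Big|\sum_{j\le i}\big(\widehat X_j-(\ell\theta\Sigma)^{1/2}G_j\big)\Big|\Big\|_p\ll1 .
\]
Because $\theta=b/L^2$, we can choose $B$ so that $L^{-1}B(i\ell b)=(\ell\theta\Sigma)^{1/2}\sum_{j\le i}G_j$ for $i\le N/\ell$. Combining this with Lemmas~\ref{lem:trunc}(i) and~\ref{lem:iid}, we find that $L^{-1}\max_{i\le N/\ell}|S_{i\ell b}-B(i\ell b)|$ is admissible.

It remains to control the times between multiples of $\ell b$. For large $L$ we have $\ell b\le L^{7/4}$. By Corollary~\ref{cor:tail}(i), for $x\ge1$ the oscillation of $S$ over one such interval exceeds $Lx$ with probability $O(\ell b(Lx)^{-\beta})$. Gaussian tails give the same bound for $B$. Summing over the $n/(\ell b)$ intervals gives $O(x^{-\beta})$, as required.
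\end{proof}

\section{Proofs of the remaining results}\label{sec:rest}

Given a coupling, write $\mathcal E_n=\sup_{t\le n}|S_{[t]}-B(t)|$. With $W(t)=n^{-1/2}B(nt)$ we have $|W_n-W|_\infty=n^{-1/2}\mathcal E_n$.

\begin{proof}[Proof of Theorem~\ref{thm:rates}]
Use the coupling of Theorem~\ref{thm:kmt}. For $x\ge2n$, the event $\mathcal E_n>x$ forces $\sup_{t\le n}|B(t)|>x/2$. Such $x$ therefore contribute $O(1)$ to $\E\mathcal E_n^r=\int_0^\infty rx^{r-1}\PP(\mathcal E_n>x)\,dx$. Hence
\begin{equation}\label{eq:integral}
\E\mathcal E_n^r\ll n^{r/\beta}+n\int_{n^{1/\beta}}^{2n}x^{r-\beta-1}\,dx .
\end{equation}
The right-hand side has order $n^{r/\beta}$, $n\log n$ or $n^{r-\gamma}$, according as $r<\beta$, $r=\beta$ or $r>\beta$. This gives the Wasserstein bounds. For the Prokhorov bound, $\PP(\mathcal E_n>\eps n^{1/2})\le Cn^{1-\beta/2}\eps^{-\beta}$, which equals $\eps$ when $\eps^{\beta+1}=Cn^{1-\beta/2}$.
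\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The obstruction is a long stay near the neutral fixed point, as it is for almost sure rates~\cite{CDKM20}. Let $\tau$ be the first return time to $[1/2,1]$, let $F=T^\tau$, and let $E_h=\{y\in[1/2,1]:\tau(y)>h\}$. We use two standard facts~\cite{LSV,You}. First, $\mu(E_h)\asymp h^{-\beta}$. Second, $F$ is a full-branch Gibbs--Markov map for the partition into level sets of $\tau$, so that $\mu(E_h\cap F^{-j}E_h)\ll\mu(E_h)^2$ for $j\ge1$.

Let $h$ be an integer with $n^{1/\beta}\le h\le n/4$, and put $\mathcal N=\sum_{0\le k<n/2}1_{E_h}\circ T^k$. Then $\E\mathcal N\asymp nh^{-\beta}\le1$ and
\[
\E\mathcal N^2\le\E\mathcal N+2n\sum_{j=1}^n\mu(E_h\cap F^{-j}E_h)\ll nh^{-\beta}.
\]
By the Cauchy--Schwarz inequality, $\mu(\mathcal N\ge1)\gg nh^{-\beta}$.

If $y\in E_h$, then all but boundedly many of $Ty,\dots,T^hy$ lie in any given neighbourhood of $0$. With $c=|v(0)|/8$, it follows that $|S_h(Ty)|\ge4ch$ for large $h$. So on $\{\mathcal N\ge1\}$ there is $k\le n-h$ with $|S_{k+h}-S_k|\ge4ch$. In contrast, the probability that $|B(k+h)-B(k)|\ge ch$ for some such $k$ is $O(ne^{-c'h})$, where $c'>0$. Hence, for large $n$ and every coupling,
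\begin{equation}\label{eq:lower}
\PP(\mathcal E_n>ch)\gg nh^{-\beta}\qquad(n^{1/\beta}\le h\le n/4).
\end{equation}
Integrating~\eqref{eq:lower} shows that $\E\mathcal E_n^r$ has at least the order of the right-hand side of~\eqref{eq:integral}.

Finally, fix $\delta>0$ and suppose that $\pi(W_n,W)<\eps=\delta n^{-(\beta-2)/(2\beta+2)}$. The integer $h=\lceil\eps n^{1/2}/c\rceil$ has order $n^{3/(2\beta+2)}$. As $\beta>2$, it lies in the range of~\eqref{eq:lower} for large $n$. Thus $\eps\gg n^{1-\beta/2}\eps^{-\beta}$, that is, $\delta^{\beta+1}\gg1$. This is impossible for small $\delta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:asip}]
For $j\ge1$ let $g_j=[2^{3j/(2\beta)}]$ and $I_j=[2^j+g_j,2^{j+1})$. On sequences indexed by $\bigcup_jI_j$, consider the cost
\[\sum_j2^{-j/\beta}\sum_{i\in I_j}|x_i-x_i'|.\]
Take a function of $(\xi_i)$ that depends on finitely many blocks and is $1$-Lipschitz for this cost. Make the blocks independent one at a time, starting from the last. By Lemma~\ref{lem:decouple}, detaching $I_j$ from the earlier blocks changes the expectation by $O(g_j^{-\gamma}2^{j\gamma/\beta})=O(2^{-j\gamma/(2\beta)})$, which is summable.

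By Kantorovich--Rubinstein duality and compactness, $(\xi_i)$ can therefore be coupled, at finite expected cost, with a sequence $(\widehat\xi_i)$ whose blocks are independent and have the original laws. In particular, $\sum_{l\le j}\sum_{i\in I_l}|\xi_i-\widehat\xi_i|=O(2^{j/\beta})$ almost surely.

Apply Theorem~\ref{thm:kmt} independently to each block of $(\widehat\xi_i)$, and complete $B$ with independent Brownian increments on the gaps. By the Borel--Cantelli lemma, the error over $I_j$ is almost surely $O(2^{j/\beta}j^{1/\beta+\eps})$ for every $\eps>0$. The oscillations of $S$ and $B$ over the $j$th gap have expectation $O(g_j^{1/2})$, so they are almost surely $O(2^{j/\beta})$. Summing over $j\le\log_2n$ completes the proof.
\end{proof}

\end{document}
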